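\documentclass[]{article}

\usepackage{latexsym}

\newcommand{\sbs}{\subseteq}
\newcommand{\dam}{\Diamond}
\newcommand{\sk}{{\sf K}}
\newcommand{\sfl}{{\sf L}}
\newcommand{\cl}{{\cal L}}
\newcommand{\co}{{\cal O}}
\newcommand{\cf}{{\cal F}}
\newcommand{\thy}{{\rm Th}}
\newcommand{\todam}{\stackrel{\dam}{\to}}
\newcommand{\tol}{\stackrel{\sfl}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}

\newenvironment{dfn}{\par\medskip\refstepcounter{theorem}%
  \noindent{\bf Definition \thetheorem}\quad}{\par\medskip}
\newcommand{\qed}{\vrule height5pt width3pt depth0pt}
\newenvironment{prf}{\noindent{\sc Proof.}}{{\nobreak\hfill\qed\par\medbreak}}

\title{Counting Knowledge on Treelike Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
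Georgatos proved that the bimodal system $\bf MPT$ of knowledge and effort is
canonically complete for treelike spaces, has the small model property, and is
decidable. We derive all three results from one short induction. The truth
values of the $k$ knowledge subformulae of a formula, read as a binary number,
cannot decrease under effort. Induction on this number gives each consistent
formula a treelike model with at most $(k+1)^{2^k}$ points, and compactness
takes care of infinite sets of formulae.
\end{abstract}

\section{Introduction}

In the logic of Moss and Parikh (\cite{MP}, \cite{DMP}) a reasoner knows what is
true throughout a set of possible worlds, and makes that set smaller by spending
effort. When the effort consists of a series of tests, any two sets which may
arise are nested or disjoint. Such a family of sets is a {\em treelike space}.
Georgatos~\cite{KG} axiomatized the logic of these spaces by a system $\bf MPT$,
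with modalities $\sk$ for knowledge and $\Box$ for effort, and showed that it has
the small model property and is decidable. Our purpose is to give a simpler proof
of his theorem.

One source of difficulty is that effort can destroy knowledge as well as create
it. The two effects are, however, related.
\medskip

\noindent{\em Example:\/} Take two worlds $a$ and $b$, with $A$ true only at $a$,
and let a test reduce the view $\{a,b\}$ to $\{a\}$. Before the test the reasoner
is ignorant of $A$ and knows it. Afterwards she knows $A$.
$$
\begin{array}{c|cc}
\hbox{view} & \sk A & \sk\neg\sk A\\ \hline
\{a,b\} & 0 & 1\\
\{a\}   & 1 & 0
\end{array}
$$
One piece of knowledge has been lost and a simpler one has been gained. Read in
binary, the row has grown from $1$ to $2$.
\medskip

The same thing always happens. List the subformulae of a given formula which
begin with $\sk$, inner ones first, and call the binary number formed by their
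truth values the {\em rank}. We shall see that effort never lowers the rank, and
that no subformula changes its value until the rank goes up. A model for a given
rank can therefore be made by placing finitely many models of higher rank, and
some single points, side by side and adding their union as a new set.

The proof in~\cite{KG} consists of two separate constructions. For completeness,
the knowledge classes of the canonical model are partially ordered, traced back
to the top class, and split by a family of equivalence relations. This requires
lifting a whole, possibly infinite, chain of theories at once (Lemma~14 there).
For finite models, a given space is cut into stable pieces, a non-transitive
relation among the pieces is analyzed, and two more quotients restore the tree
and make it finite. The induction on rank replaces both constructions. It lifts
one step at a time, takes no quotient of a model, and produces a space which is
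finite and treelike from the outset. It also gives an explicit bound. We assume
only the textbook facts on canonical models and, for infinite sets of formulae,
the compactness theorem of first-order logic.

Section~\ref{sec:spaces} fixes the semantics and discusses earlier work.
Section~\ref{sec:mpt} states the axioms and contains all proofs.

\section{Subset Spaces and the System $\bf MP$}
\label{sec:spaces}

\subsection{Language and Semantics}

Our notation is that of~\cite{KG}. The formulae of $\cl$ are built from countably
many atoms with $\neg$, $\land$, $\Box$ and $\sk$. The duals $\neg\Box\neg$ and
$\neg\sk\neg$ are written $\dam$ and $\sfl$.

\begin{dfn}
A {\em subset space} $\langle X,\co\rangle$ consists of a set $X$ and a family
$\co$ of subsets of $X$ with $X\in\co$. It is {\em treelike} if any two members of
$\co$ which meet are comparable under inclusion. A {\em treelike model}
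$\langle X,\co,i\rangle$ is a treelike space together with a set $i(A)\sbs X$ for
each atom $A$.
\end{dfn}

\begin{dfn}
Formulae are evaluated at {\em pairs} $(x,U)$ with $x\in U\in\co$. The Boolean
clauses are classical, and
$$
\begin{array}{lll}
x,U\models A & \hbox{iff} & x\in i(A),\\
x,U\models\sk\phi & \hbox{iff} & y,U\models\phi\hbox{ for every }y\in U,\\
x,U\models\Box\phi & \hbox{iff} & x,V\models\phi\hbox{ for every }V\in\co
   \hbox{ with }x\in V\sbs U.
\end{array}
$$
The {\em theory} $\thy(x,U)$ of a pair is the set of formulae true at it.
\end{dfn}

\subsection{$\bf MP$ and its Extensions}

Axioms 1--10 and the rules of Table~\ref{table:mpt} form the system $\bf MP$,
which axiomatizes arbitrary subset spaces (\cite{MP}, \cite{DMP}). In that
generality some satisfiable formulae need infinite spaces, and decidability is
proved with relational models instead~\cite{DMP}. Hertling and Krommes~\cite{HK}
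give a recursive decision procedure for $\bf MP$, whose analysis bounds the length
of chains of sets of types. Our rank plays a comparable role, but its monotonicity
rests on the linearity axiom, which $\bf MP$ lacks. Heinemann has treated spaces
with chain conditions~\cite{H98} and binary subset trees~\cite{H97}, using a
modified semantics and next-time operators respectively. On the side of branching
time, the nearest result is Zanardo's axiomatization of strong Ockhamist
validity~\cite{ZAN}.

For $\bf MPT$ itself we know of no proof other than that of~\cite{KG}, and we owe
several ideas to it. The modal cases of our Lemma~\ref{lem:rank} adapt those of
its Proposition~9(d). The observation that $\sk\psi$ can only turn from false to
true while $\psi$ is stable underlies its Partition Theorem. Our
Lemma~\ref{lem:lift} is a one-formula version of the consistency argument in its
Lemma~14. What we add is the rank, and the use of Axiom~12 on a formula which says
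that certain ranks are skipped. No result of~\cite{KG} is assumed below.

\section{The System $\bf MPT$}
\label{sec:mpt}

The system is displayed in Table~\ref{table:mpt}. Axioms 3--5 and 11 are those of
$\bf S4.3$ for $\Box$, and Axioms 6--9 are those of $\bf S5$ for $\sk$.
Provability and consistency will always refer to $\bf MPT$.

\begin{table}[t]
\centerline{\bf Axioms}
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item Propositional tautologies
\item $(A\to\Box A)\land(\neg A\to\Box\neg A)$, for atomic $A$
\item $\Box(\phi\to\psi)\to(\Box\phi\to\Box\psi)$
\item $\Box\phi\to\phi$
\item $\Box\phi\to\Box\Box\phi$
\item $\sk(\phi\to\psi)\to(\sk\phi\to\sk\psi)$
\item $\sk\phi\to\phi$
\item $\sk\phi\to\sk\sk\phi$
\item $\phi\to\sk\sfl\phi$
\item $\sk\Box\phi\to\Box\sk\phi$
\item $\Box(\Box\phi\to\psi)\lor\Box(\Box\psi\to\phi)$
\item $\Box\sk\phi\land\sk(\Box\phi\to\Box\psi)\to\Box\sk(\Box\phi\to\Box\psi)$
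\end{enumerate}
\centerline{\bf Rules}
$$\frac{\phi\to\psi\quad\phi}{\psi}\qquad\quad
  \frac{\phi}{\sk\phi}\qquad\quad\frac{\phi}{\Box\phi}$$
\caption{\label{table:mpt}The system $\bf MPT$ of Georgatos.}
\end{table}

\begin{prop}\label{prop:sound}
Every theorem of $\bf MPT$ is true at every pair of every treelike model.
\end{prop}

\begin{prf}
Axioms 1--10 and the rules are immediate from the truth clauses. Axiom~11 holds
because the members of $\co$ containing a given point form a chain.

For Axiom~12 we argue as in~\cite{KG}. Let its antecedent hold at $(x,U)$, and let
$x,y\in V\sbs U$ with $y,V\models\Box\phi$. Any $W\in\co$ with $y\in W\sbs U$ is
comparable with $V$. If $W\sbs V$ then $y,W\models\phi$. If $V\sbs W$ then
$x\in W$, so $x,W\models\sk\phi$ and again $y,W\models\phi$. Thus
$y,U\models\Box\phi$. The antecedent now gives $y,U\models\Box\psi$, and hence
$y,V\models\Box\psi$.
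\end{prf}

\subsection{Completeness}

Let $S$ be the set of maximal consistent sets of formulae. For $s,t\in S$ put
$$s\todam t\ \hbox{ iff }\ \{\phi\mid\Box\phi\in s\}\sbs t,\qquad
  s\tol t\ \hbox{ iff }\ \{\phi\mid\sk\phi\in s\}\sbs t.$$
We use the following standard facts (see~\cite[Chapter~4]{BRV}). Every consistent
set extends to a member of $S$. We have $\Box\phi\in s$ iff $\phi\in t$ for all
$t$ with $s\todam t$, and likewise for $\sk$ and $\tol$. By the $\bf S4$ axioms
$\todam$ is reflexive and transitive. By the $\bf S5$ axioms $\tol$ is an
equivalence relation. We write $[s]$ for the class of $s$; its members contain the
same formulae of the form $\sk\phi$.

By Axiom~2, $s$ and $t$ contain the same atoms whenever $s\todam t$. Moreover
$\todam$ is {\em connected}: if $s\todam t$ and $s\todam u$, then $t\todam u$ or
$u\todam t$. Otherwise there would be $\Box\phi\in t$ with $\phi\notin u$ and
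$\Box\psi\in u$ with $\psi\notin t$, and Axiom~11 would fail at $s$.

\begin{lemma}\label{lem:lift}
Let $s\todam t\tol t'$, $\Box\sk\theta\in s$ and $\Box\theta\in t'$. Then there is
$s'$ with $s\tol s'\todam t'$ and $\Box\theta\in s'$.
\end{lemma}

\begin{prf}
Any maximal consistent extension of
$$\{\chi\mid\sk\chi\in s\}\cup\{\Box\theta\}\cup\{\dam\psi\mid\psi\in t'\}$$
will do. Suppose this set is inconsistent. Taking conjunctions, we find
$\sk\chi\in s$ and $\psi\in t'$ such that $\chi\to(\Box\theta\to\Box\neg\psi)$ is
provable. Then $\sk(\Box\theta\to\Box\neg\psi)\in s$, so
$\Box\sk(\Box\theta\to\Box\neg\psi)\in s$ by Axiom~12. Therefore $t'$ contains
$\Box\theta\to\Box\neg\psi$, and hence $\neg\psi$, which is impossible.
\end{prf}

When $\theta$ is a tautology this is the {\em cross property} of~\cite{DMP}:
$s\todam t\tol t'$ implies $s\tol s'\todam t'$ for some $s'$.

Now fix a finite list $\Sigma$ of distinct formulae in which each formula is
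preceded by all its proper subformulae. Let $\sk\psi_1,\ldots,\sk\psi_k$ be the
members of $\Sigma$ beginning with $\sk$, in their order of appearance.

\begin{dfn}
The {\em rank} $\rho(s)$ of $s\in S$ is the number with binary digits
$d_1\ldots d_k$, most significant first, where $d_j=1$ iff $\sk\psi_j\in s$.
\end{dfn}

Thus $0\leq\rho(s)<2^k$, and $\rho$ is constant on each class $[s]$.

\begin{lemma}[Rank Lemma]\label{lem:rank}
If $s\todam t$ then $\rho(s)\leq\rho(t)$. If in addition $\rho(s)=\rho(t)$, then
$s$ and $t$ agree on $\Sigma$, that is, they contain the same members of $\Sigma$.
\end{lemma}

\begin{prf}
We use induction on the length of $\Sigma$, for all $s$ and $t$ at once. The empty
list is trivial. Let $\sigma$ be the last formula, $\Sigma'$ the list before it,
and $\rho'$ the rank for $\Sigma'$. If $\sigma$ begins with $\sk$ then $\rho$ is
$\rho'$ with one digit appended, and otherwise $\rho=\rho'$. In both cases
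$\rho'(s)<\rho'(t)$ implies $\rho(s)<\rho(t)$. So by the induction hypothesis we
may assume that $\rho'(s)=\rho'(t)$ and that $s$ and $t$ agree on $\Sigma'$.
\begin{itemize}
\item If $\sigma$ is an atom, a negation or a conjunction, then $s$ and $t$ agree
on $\sigma$ as well.

\item Let $\sigma=\Box\psi$. If $\sigma\in s$ then $\sigma\in t$ by transitivity.
Conversely, let $\sigma\in t$ and $s\todam u$. If $t\todam u$ then $\psi\in u$.
Otherwise $s\todam u\todam t$. The induction hypothesis then gives
$\rho'(u)=\rho'(t)$ and shows that $u$ agrees with $t$ on $\Sigma'$, so again
$\psi\in u$. Hence $\sigma\in s$.

\item Let $\sigma=\sk\psi$. As $\sigma$ supplies the last digit, it suffices to
show that $\sigma\in s$ implies $\sigma\in t$. Let $\sigma\in s$ and $t\tol t'$.
The cross property gives $s\tol s'\todam t'$, and
$\rho'(s')=\rho'(s)=\rho'(t)=\rho'(t')$. Thus $s'$ and $t'$ agree on $\Sigma'$.
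Since $\psi\in s'$, we get $\psi\in t'$. Hence $\sigma\in t$.
\end{itemize}
\end{prf}

We may therefore pass directly from one rank to the next one which occurs.

\begin{dfn}
Write $s\prec t$ if $s\todam t$, $\rho(s)<\rho(t)$, and no $u$ with $s\todam u$ has
rank strictly between $\rho(s)$ and $\rho(t)$. Call $s$ {\em final} if there is no
$t$ with $s\prec t$.
\end{dfn}

\begin{lemma}\label{lem:step}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}
The following hold for $s,t,t'\in S$.
\begin{enumerate}
\item If $s$ is final and $\Box\psi\in\Sigma$, then $\Box\psi\in s$ iff
$\psi\in s$.
\item If $s\prec t$ and $\Box\psi\in\Sigma$, then $\Box\psi\in s$ iff $\psi\in s$
and $\Box\psi\in t$.
\item If $s\prec t\tol t'$, then $s\tol s'\prec t'$ for some $s'$.
\end{enumerate}
\end{lemma}

\begin{prf}
(a) If some $\todam$-successor of $s$ had rank above $\rho(s)$, one of least such
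rank would show that $s$ is not final. So all successors agree with $s$ on
$\Sigma$, by the Rank Lemma.

(b) From left to right, use reflexivity and transitivity. For the converse let
$s\todam u$; we need $\psi\in u$. This is clear if $t\todam u$. Otherwise
$s\todam u\todam t$, so $\rho(u)$ equals $\rho(s)$ or $\rho(t)$. Then $u$ agrees on
$\Sigma$ with $s$ or with $t$, and both of these contain $\psi$.

(c) Choose a Boolean combination $\theta$ of $\sk\psi_1,\ldots,\sk\psi_k$ such
that, for all $u\in S$,
$$\theta\in u\quad\hbox{iff}\quad\rho(u)\leq\rho(s)\ \hbox{ or }\
\rho(u)\geq\rho(t).$$
We have $\Box\sk\theta\in s$, because $s\prec t$ and $\tol$ preserves rank. We have
$\Box\theta\in t'$, because $\rho(t')=\rho(t)$ and $\todam$ does not lower rank.
Lemma~\ref{lem:lift} gives $s\tol s'\todam t'$ with $\Box\theta\in s'$. As
$\rho(s')=\rho(s)$, this says that $s'\prec t'$.
\end{prf}

We can now build the model.

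\begin{theorem}\label{thm:model}
For every $s\in S$ there are a treelike model $\langle X,\co,i\rangle$ with
$|X|\leq(k+1)^{2^k-\rho(s)}$ and a map $f:X\to[s]$ with $s$ in its range, such that
for all $x\in X$ and $\sigma\in\Sigma$,
$$x,X\models\sigma\quad\hbox{iff}\quad\sigma\in f(x).\eqno(*)$$
\end{theorem}

\begin{prf}
Assume, by downward induction, that the theorem holds for all ranks above
$\rho(s)$. Put $s_0=s$. For $1\leq j\leq k$ choose $s_j\in[s]$ with
$\psi_j\notin s_j$ if $\sk\psi_j\notin s$, and put $s_j=s$ otherwise. For each
$j=0,\ldots,k$ we define a {\em block} $\langle X_j,\co_j,i_j\rangle$, on a fresh
set of points, together with the values of $f$ on $X_j$.
\begin{itemize}
\item If $s_j$ is final, $X_j$ consists of one point $x$, which satisfies exactly
the atoms in $s_j$. We put $\co_j=\emptyset$ and $f(x)=s_j$.

\item Otherwise choose $t_j$ with $s_j\prec t_j$. Let
$\langle X_j,\co_j,i_j\rangle$ and $g_j:X_j\to[t_j]$ be the model and the map which
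the induction hypothesis gives for $t_j$. For each $x\in X_j$ use
Lemma~\ref{lem:step}(c) to choose $f(x)\in[s]$ with $f(x)\prec g_j(x)$, taking
$f(x)=s_j$ when $g_j(x)=t_j$.
\end{itemize}
In either case $s_j$ is a value of $f$. Put
$$X=\bigcup_j X_j,\qquad\co=\{X\}\cup\bigcup_j\co_j,\qquad i(A)=\bigcup_j i_j(A).$$
The blocks are disjoint, so this model is treelike. There are $k+1$ blocks, each
with at most $(k+1)^{2^k-\rho(s)-1}$ points, which gives the bound. A block of the
second kind can occur only if $k\geq1$, and then it is a proper subset of $X$.
Hence truth at its pairs is the same in the new model as in the block.

We check $(*)$ by induction on $\sigma$. For atoms it holds by definition in a
block of the first kind, and because $f(x)\todam g_j(x)$ in a block of the second
kind. The Boolean cases are immediate.

Let $\sigma=\sk\psi_j$. Then $x,X\models\sigma$ iff $\psi_j$ belongs to every value
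of $f$. These values lie in $[s]$ and include $s_j$. So the condition is equivalent
to $\sigma\in s$, and hence to $\sigma\in f(x)$.

Let $\sigma=\Box\psi$ and $x\in X_j$. If the block is of the first kind, then $X$
is the only member of $\co$ containing $x$, and Lemma~\ref{lem:step}(a) applies.
If it is of the second kind, then
$$
\begin{array}{lll}
x,X\models\Box\psi & \hbox{iff} & x,X\models\psi\ \hbox{ and }\
                                   x,X_j\models\Box\psi\\
 & \hbox{iff} & \psi\in f(x)\ \hbox{ and }\ \Box\psi\in g_j(x)\\
 & \hbox{iff} & \Box\psi\in f(x),
\end{array}
$$
by the two induction hypotheses and Lemma~\ref{lem:step}(b).
\end{prf}

\begin{corol}\label{cor:complete}
A consistent formula $\phi$ with $k$ subformulae beginning with $\sk$ is true at a
pair $(x,X)$ of a treelike model $\langle X,\co,i\rangle$ with at most
$(k+1)^{2^k}$ points. In particular, $\bf MPT$ proves every formula which is valid
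in all finite treelike models.
\end{corol}

\begin{prf}
Let $\Sigma$ list the subformulae of $\phi$ in order of length, and apply
Theorem~\ref{thm:model} to some $s\in S$ containing $\phi$.
\end{prf}

The completeness theorem of~\cite{KG} also covers infinite sets of formulae: it
matches each generated submodel of the canonical model with a treelike model. This
form follows by the usual translation into first-order logic
(cf.~\cite[Section~2.4]{BRV}). For $t\in S$ let
$$S^t=\{s\in S\mid t\tol r\todam s\hbox{ for some }r\}.$$
By the cross property, this is the least set containing $t$ and closed under
$\todam$ and $\tol$.

\begin{corol}\label{cor:strong}
For every $t\in S$ there is a treelike model in which the theories of pairs are
exactly the members of $S^t$. In particular, every consistent set of formulae is
satisfied in a treelike model.
\end{corol}

\begin{prf}
Take a first-order language with a sort for points, a sort for sets, a membership
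relation between them, a predicate on points for each atom, and a set constant
$X$. Define inclusion from membership. Two sentences express that every point
belongs to $X$ and that sets which meet are comparable. The truth clauses
translate each $\phi\in\cl$ into a first-order formula $\phi^*(x,U)$. A structure
satisfying the two sentences becomes a treelike model when each element of the set
sort is replaced by the set of its members. By induction on $\phi$, the formula
$\phi^*(x,U)$ then expresses $x,U\models\phi$ whenever $x\in U$.

Add constants $x_s$ and $U_s$ for $s\in S^t$, with $U_t$ being $X$, and add the
sentences $x_s\in U_s$ and $\phi^*(x_s,U_s)$ for $\phi\in s$. A finite part of this
theory involves finitely many $s$ and, after taking conjunctions, one formula
$\gamma_s\in s$ for each; we may suppose that $t$ is among them. The formula
$\gamma_t\land\bigwedge_s\sfl\dam\gamma_s$ belongs to $t$, so
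Corollary~\ref{cor:complete} provides a model of this finite part. By compactness
the whole theory has a model, and in it $\thy(x_s,U_s)=s$ for all $s\in S^t$.

Conversely, the theory of any pair $(y,V)$ of this model is in $S$ by
Proposition~\ref{prop:sound}, and
$t=\thy(x_t,X)\tol\thy(y,X)\todam\thy(y,V)$.
\end{prf}

\subsection{Decidability}

No further construction is needed.

\begin{theorem}
A formula with $k$ subformulae beginning with $\sk$ is satisfiable in a treelike
model iff it is satisfiable in one with at most $(k+1)^{2^k}$ points. Validity in
treelike spaces, equivalently provability in $\bf MPT$, is decidable.
\end{theorem}

\begin{prf}
A satisfiable formula is consistent by Proposition~\ref{prop:sound}, so
Corollary~\ref{cor:complete} applies. To decide satisfiability, inspect the
finitely many treelike models within the bound, interpreting only the atoms of the
formula.
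\end{prf}

In~\cite{KG} decidability is reached through the Partition Theorem (Theorem~28
there). Although we have not used it, it too follows from the Rank Lemma. The
parts of the partition, called remainders in~\cite{KG}, are the classes of members
of $\co$ which are included in the same members of a finite family.

\begin{corol}
Let $\langle X,\co,i\rangle$ be a treelike model. There are finite families
$\cf^\phi$ of subsets of $X$, for $\phi\in\cl$, containing $X$ and closed under
intersection, with the following properties. If $\psi$ is a subformula of $\phi$
then $\cf^\psi\sbs\cf^\phi$. If $V,W\in\co$ are included in the same members of
$\cf^\phi$ and $x\in V\cap W$, then $x,V\models\phi$ iff $x,W\models\phi$.
\end{corol}

\begin{prf}
Let $\Sigma$ list the subformulae of $\phi$. For nonempty $V\in\co$ let $d(V)$ be
the string of $k$ digits of $\rho(\thy(y,V))$, which does not depend on $y\in V$.
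For a binary string $w$ of length $j-1$, where $1\leq j\leq k$, let $T_w$ be the
union of all $W$ such that $d(W)$ begins with $w1$.

If $d(V)$ begins with $w$, then its next digit is $1$ iff $V\sbs T_w$. One
direction is trivial. For the other, each $y\in V$ lies in some $W$ such that
$d(W)$ begins with $w1$. The sets $V$ and $W$ are comparable, so $\thy(y,V)$ and
$\thy(y,W)$ are related by $\todam$ in one direction or the other. The Rank Lemma,
for the part of $\Sigma$ before $\sk\psi_j$, transfers $\psi_j$ from $(y,W)$ to
$(y,V)$. Thus $\sk\psi_j$ holds on $V$.

It follows, digit by digit, that nonempty sets included in the same sets $T_w$
have the same rank. By the Rank Lemma they agree on $\phi$ at common points. Let
$\cf^\phi$ be the closure under intersection of the family consisting of $X$ and
the sets $T_w$ obtained from $\phi$ and from each of its subformulae.
\end{prf}

\begin{thebibliography}{DMP96}

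\bibitem[BRV01]{BRV}
P.~Blackburn, M.~de Rijke and Y.~Venema.
{\em Modal Logic}. Cambridge University Press, 2001.

\bibitem[DMP96]{DMP}
A.~Dabrowski, L.~S. Moss and R.~Parikh.
Topological reasoning and the logic of knowledge.
{\em Annals of Pure and Applied Logic}, 78:73--110, 1996.

\bibitem[Geo97]{KG}
K.~Georgatos.
Knowledge on treelike spaces.
{\em Studia Logica}, 59:271--301, 1997.
Statement numbers refer to arXiv:cs/0007032.

\bibitem[Hei97]{H97}
B.~Heinemann.
A modal logic for reasoning about knowledge and time on binary subset trees.
In {\em Qualitative and Quantitative Practical Reasoning}, Lecture Notes in
Computer Science 1244. Springer, 1997.

\bibitem[Hei98]{H98}
B.~Heinemann.
Topological modal logics satisfying finite chain conditions.
{\em Notre Dame Journal of Formal Logic}, 39(3):406--421, 1998.

\bibitem[HK19]{HK}
P.~Hertling and G.~Krommes.
EXPSPACE-completeness of the logics ${\rm K4}\times{\rm S5}$ and
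${\rm S4}\times{\rm S5}$ and the logic of subset spaces, Part~1:
ESPACE-algorithms. arXiv:1908.03501, 2019.

\bibitem[MP92]{MP}
L.~S. Moss and R.~Parikh.
Topological reasoning and the logic of knowledge.
In {\em Theoretical Aspects of Reasoning about Knowledge (TARK 1992)}, pages
95--105. Morgan Kaufmann, 1992.

\bibitem[Zan85]{ZAN}
A.~Zanardo.
A finite axiomatization of the set of strongly valid Ockhamist formulas.
{\em Journal of Philosophical Logic}, 14:447--468, 1985.

\end{thebibliography}

\end{document}
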